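# Lipschitz selections of convex processes and the Lipschitz decomposition problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every everywhere defined closed convex process between Hilbert spaces has a Lipschitz selection whose Lipschitz constant equals the norm of the process. For $1<p,q<\infty$, all processes from $\ell_p$ to $\ell_q$ have Lipschitz selections if and only if $q\le 2\le p$. We solve the Lipschitz decomposition problem for ordered Banach spaces in the negative. The trace class is a counterexample, and for $1\le p<\infty$ all closed generating cones in $\ell_p$ have Lipschitz decompositions exactly when $p\in\{1,2\}$. Finally, we show that $\alpha$-Hölder maps between Hilbert spaces with closed convex values have $\alpha$-Hölder selections for every $\alpha<1$. This fails for $\alpha=1$, even when the domain is the plane.

## 1. Introduction

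All Banach spaces are real. A *cone* is a nonempty set closed under addition and under multiplication by nonnegative scalars. A *process* $\Phi:X\rightrightarrows Y$ is a map between Banach spaces with nonempty set values whose graph is a closed cone. Its norm
$$\|\Phi\|=\sup_{\|x\|\le1}\operatorname{dist}(0,\Phi(x))$$
is finite [19]. A *selection* of $\Phi$ is a map $f$ with $f(x)\in\Phi(x)$ for all $x$.

For example, if a bounded operator $T$ maps a closed cone $C$ onto $X$, then $x\mapsto C\cap T^{-1}x$ is a process. An important case arises when a closed cone $C\subset X$ is *generating*, that is, $X=C-C$. Selections of
$$x\mapsto\{(a,b)\in C\times C: a-b=x\}\tag{1}$$
are called *decompositions* and are written $x=x^+-x^-$. The **Lipschitz decomposition problem** [14] asks whether every closed generating cone has a Lipschitz decomposition. More broadly, Messerschmidt [13] asked how much regularity can be added to Michael's selection theorem for maps with Lipschitz behaviour.

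### Previous results

- De Jeu and Messerschmidt [8] extended the Bartle–Graves theorem to cones, obtaining continuous positively homogeneous selections. Messerschmidt [13] obtained continuous selections that are pointwise Lipschitz on a dense set.
- For a Hilbert target, the point of minimal norm is locally $1/2$-Hölder as a function of a closed convex set. It therefore gives selections with half the original Hölder exponent.
- Steiner-type points give Lipschitz selections when the values have bounded dimension, with constants depending on that dimension [21]. There is no Lipschitz rule selecting a point from every bounded closed convex set in infinite dimensions [18]. Kovalev [12] recently obtained dimension-free Hilbert-valued selections when the domain is the set of leaves of a metric tree.
- Linear surjections need not have Lipschitz right inverses [1, 7], or even right inverses that are uniformly continuous on the unit ball [11].
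- The Jordan decomposition is not Lipschitz in the trace norm [5]. This does not exclude other decompositions.

### New results

The first result is a Lipschitz Bartle–Graves theorem for cones.

**Theorem A.**

1. Every process $\Phi$ between Hilbert spaces has a positively homogeneous selection with Lipschitz constant $\|\Phi\|$. No selection has a smaller constant.
2. Let $1<q\le2\le p<\infty$, and let $X\subset L_p$ and $Y\subset L_q$ be closed subspaces. Every process $\Phi:X\rightrightarrows Y$ has a positively homogeneous $C_{p,q}\|\Phi\|$-Lipschitz selection.
3. For all other $p,q\in(1,\infty)$, some process $\ell_p\rightrightarrows\ell_q$ has no Lipschitz selection.

The second result solves the decomposition problem. A cone is *normal* if, for some $c$, the order it defines satisfies $0\le x\le y\Rightarrow\|x\|\le c\|y\|$. A normal cone contains no line.

**Theorem B.**

1. Every closed generating cone in a Hilbert space or in $\ell_1$ has a Lipschitz decomposition.
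2. For $1<p<\infty$, $p\ne2$, the space $\ell_p$ has a closed normal generating cone with no Lipschitz decomposition.
3. Some separable reflexive space has a closed normal generating cone with no decomposition that is uniformly continuous on the unit ball.
4. The self-adjoint trace class operators on complex $\ell_2$, with their usual order, have no Lipschitz decomposition.

The last two results concern maps whose values are convex but whose graph need not be. We use Ball's notion of Markov type. If a metric space $(M,d)$ has *Markov type 2 with constant $K\ge1$*, then
$$\sum_{x,y}\nu_x(Q^t)_{xy}\,d(x,y)^2\le K^2t\sum_{x,y}\nu_xQ_{xy}\,d(x,y)^2\qquad(t\in\mathbb N)\tag{2}$$
for every stochastic matrix $Q$ on a finite subset of $M$ that is reversible with respect to positive weights $\nu$. Examples are Hilbert spaces, with $K=1$ [2], the spaces $L_p$ for $2\le p<\infty$ [15], doubling spaces [6], and all their subsets. We write $d_H$ for Hausdorff distance.

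**Theorem C.** Let $M$ satisfy (2), and let $0<\alpha\le1$. Let $\Phi$ assign to each $x\in M$ a nonempty closed convex subset of a Hilbert space $H$, with $d_H(\Phi(x),\Phi(y))\le d(x,y)^\alpha$. Given $y_0\in\Phi(x_0)$, there is a selection $f$ with $f(x_0)=y_0$ such that, for $t=d(x,y)>0$,
$$\|f(x)-f(y)\|\le\begin{cases}30K(1-\alpha)^{-1/2}\,t^\alpha&\text{if }\alpha<1,\\[2pt] 30K\,t\sqrt{\log_2(2D/t)}&\text{if }\alpha=1\text{ and }\operatorname{diam}M\le D<\infty.\end{cases}$$

**Theorem D.** There is a $1$-Lipschitz map from $\mathbb R^2$ to the nonempty compact convex subsets of $\ell_2$ that has no Lipschitz selection on any nonempty open set.

Thus Theorem A needs a convex graph, and convex values alone do not suffice. In all our counterexamples, every selection is pointwise Lipschitz only on a meager set (Section 7). So the dense set in [13] cannot be made nonmeager, even for maps from the plane to Hilbert space.

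### A separation lemma

As in Ball's extension theorem [2], the positive results reduce to weighted inequalities on finite sets.

**Lemma 1.** Let $Z$ be a nonempty closed convex subset of a reflexive space. Let $F_1,\dots,F_N:Z\to[0,\infty)$ be continuous convex functions whose sum has bounded sublevel sets, and let $b\in\mathbb R^N$. Suppose that for all weights $\pi_a>0$ some $z\in Z$ satisfies $\sum\pi_aF_a(z)\le\sum\pi_ab_a$. Then some $z\in Z$ satisfies $F_a(z)\le b_a$ for all $a$.

*Proof.* The set $S=\{v\in\mathbb R^N: v\ge F(z)\text{ for some }z\}$ is convex, and it is closed by weak compactness. If $b\notin S$, there is $\pi$ with $\inf_{v\in S}\pi\cdot v>\pi\cdot b$. Necessarily $\pi\ge0$. Since $S\subset[0,\infty)^N$, the inequality survives adding a small positive number to every $\pi_a$. This contradicts the hypothesis. ∎

## 2. Lipschitz selections of processes

We write the identity map on a finite set as the image of a function under an entrywise *nonnegative* matrix, the inverse square root of a graph Laplacian. Nonnegative matrices preserve cones. So we can make an arbitrary selection of controlled norm first and apply the matrix afterwards.

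Let $V\subset X\setminus\{0\}$ be finite and nonempty. Orient the edges of the complete graph on $V\cup\{0\}$, and let $\pi$ be a strictly positive probability measure on the edges. For $x\in V$ put $m(x)=\sum_{e\ni x}\pi(e)$, so that $m(V)\le2$. Extend functions on $V$ by $f(0)=0$, and define
$$\nabla:L_2(m)\to L_2(\pi),\qquad \nabla f(x,y)=\frac{f(x)-f(y)}{\|x-y\|}.$$
The operator $\Delta=\nabla^*\nabla$ is positive definite, and
$$\Delta f(x)=\frac1{m(x)}\sum_{y\in V\cup\{0\},\,y\ne x}\frac{\pi(\{x,y\})}{\|x-y\|^2}\,(f(x)-f(y)).$$

For large $N$ we have $\Delta=N(I-Q)$, where $Q$ is self-adjoint on $L_2(m)$, has nonnegative entries, and has row sums less than $1$. Put $A=\Delta^{1/2}$. The Taylor coefficients of $(1-t)^{-1/2}$ and of $1-\sqrt{1-t}$ are nonnegative, and those of the latter sum to $1$. Hence:

- $A^{-1}$ has nonnegative entries;
- $A=\sqrt N(I-S)$, where $S$ is self-adjoint, has nonnegative entries, and has row sums at most $1$.

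The Riesz transform $\mathcal R=\nabla A^{-1}$ is an isometry from $L_2(m)$ into $L_2(\pi)$. This is all that the Hilbert case needs. For other exponents we use the obstacle method of Ouyang, Spector and Stockdale [16], which was adapted to manifolds in [4] and to graphs in [22]. We include the short proof for our setting.

**Lemma 2.** For $1<r\le2$ we have $\|\mathcal R\|_{L_r(m)\to L_r(\pi)}\le C_r$, where $C_r$ depends only on $r$, and $C_2=1$.

*Proof.* Given $f$ and $s>0$, let $u$ minimize $\frac12\langle Au,u\rangle-\langle f,u\rangle+s\|u\|_1$. Then $g=f-Au$ satisfies $|g|\le s$, and $g=s\operatorname{sgn}u$ where $u\ne0$. For $\theta=\operatorname{sgn}g$,
$$\langle Au,\theta\rangle=\sqrt N\big(\|u\|_1-\langle u,S\theta\rangle\big)\ge0.$$
Thus $\|g\|_1=\langle g,\theta\rangle\le\|f\|_1$, and so $m\{u\ne0\}\le\|f\|_1/s$. Since $\mathcal Rf=\mathcal Rg+\nabla u$,
$$\pi\{|\mathcal Rf|>s\}\le s^{-2}\|g\|_2^2+m\{u\ne0\}\le2\|f\|_1/s.$$
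The Marcinkiewicz interpolation theorem finishes the proof. ∎

By Fubini's theorem, the norm of a scalar operator between $L_r$ spaces also bounds its action on functions with values in a subspace of $L_r$.

**Proof of Theorem A(1) and A(2).** Put $L=2^{1/q-1/p}C_qC_{p'}\|\Phi\|$, where $p'$ is the conjugate exponent. In the Hilbert case $p=q=2$, so $L=\|\Phi\|$.

Fix $V$ and $\pi$. Let $\iota:V\to X$ be the inclusion, and set
$$g=A\iota=\mathcal R^*\nabla\iota.$$
Since $\|\nabla\iota\|=1$ on every edge, duality gives $\|g\|_{L_p(m;X)}\le C_{p'}$. By reflexivity we can choose $h(x)\in\Phi(g(x))$ with $\|h(x)\|\le\|\Phi\|\,\|g(x)\|$. Define
$$z=A^{-1}h.$$
Then $(\iota,z)=A^{-1}(g,h)$. So each $(x,z(x))$ is a nonnegative combination of points of the graph of $\Phi$, and $z(x)\in\Phi(x)$. Moreover,
$$\|\nabla z\|_{L_q(\pi;Y)}=\|\mathcal Rh\|_{L_q(\pi;Y)}\le C_q\|\Phi\|\,\|g\|_{L_q(m;X)}\le L.$$

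Apply Lemma 1 to the functions $z\mapsto\|\nabla z(e)\|^q$ on $\prod_{x\in V}\Phi(x)$. It gives an $L$-Lipschitz selection on $V\cup\{0\}$ that vanishes at $0$.

The product $\prod_{x\in X}\big(\Phi(x)\cap L\|x\|B_Y\big)$ is compact in the product of the weak topologies, and each Lipschitz inequality defines a closed subset. By the finite intersection property, the $L$-Lipschitz selections on $X$ that vanish at $0$ form a nonempty compact convex set.

The dilations $f\mapsto f(\lambda\,\cdot)/\lambda$, $\lambda>0$, are commuting continuous affine maps of this set. By the Markov–Kakutani theorem they have a common fixed point, which is a positively homogeneous selection.

Finally, for any Lipschitz selection $f$ we have $f(\lambda x)/\lambda\in\Phi(x)$. Letting $\lambda\to\infty$ gives $\operatorname{Lip}(f)\ge\|\Phi\|$. ∎

**Proof of Theorem B(1).** In a Hilbert space, apply Theorem A(1) to the process (1). In $\ell_1$, write the unit vectors as $e_k=a_k-b_k$ with bounded sequences $a_k,b_k\in C$. Take
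$$x^+=\sum_k\big(\max(x_k,0)\,a_k+\max(-x_k,0)\,b_k\big),\qquad x^-=(-x)^+.\qquad∎$$

**Corollary 3 (Lipschitz Robinson–Ursescu theorem).** Let $X,Y$ be as in Theorem A(1) or A(2), and let $F:X\rightrightarrows Y$ have closed convex graph. If $x_0$ is interior to the domain of $F$ and $y_0\in F(x_0)$, then $F$ has a Lipschitz selection near $x_0$ taking the value $y_0$ at $x_0$.

*Proof.* Assume $(x_0,y_0)=(0,0)$. By the Robinson–Ursescu theorem [20], $F(x)$ meets $B_Y$ for all small $x$. Let $G=\operatorname{graph}F\cap(B_X\times B_Y)$. Then $\{(tx,ty,t):(x,y)\in G,\ t\ge0\}$ is the graph of a process $X\rightrightarrows Y\oplus_q\mathbb R$. Let $(f,t)$ be a positively homogeneous Lipschitz selection of it. Near $0$ we have $t(x)\le1$, so $(x,f(x))\in t(x)G\subset G$. ∎

## 3. Counterexamples in sequence spaces

### From processes to cones

**Lemma 4.** Let $F$ be a Banach lattice, and let $\Phi:E\rightrightarrows F$ be a process with $\Phi(-x)=\Phi(x)$ and $F_+\subset\Phi(0)$. Then
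$$C=\{(x,z,r): z\in\Phi(x),\ \|x\|+\|z\|\le r\}$$
is a closed normal generating cone in $E\oplus F\oplus\mathbb R$. For any decomposition, twice the $F$-coordinate of $(x,0,0)^+$ is a selection of $\Phi$.

*Proof.* Closedness and normality are immediate. Evenness and convexity give $\Phi(x)\subset\Phi(0)$. For $z_0\in\Phi(x)$, the identity
$$(x,z)=(x,\ z_0+z\vee0)-(0,\ z_0+(-z)\vee0)$$
writes $(x,z)$ as a difference of points of the graph. Taking large third coordinates shows that $C$ is generating.

If $(x,0,0)^+=(a,z,r)$, then $(x,0,0)^-=(a-x,z,r)$. Hence $z\in\Phi(a)\cap\Phi(x-a)$, and $2z\in\Phi(x)$. ∎

### A finite-dimensional process

Let $L_r^n$ be $\mathbb R^n$ with the norm $\|x\|_r=(\frac1n\sum|x_i|^r)^{1/r}$, and write $\langle x,y\rangle=\frac1n\sum x_iy_i$. For $n$ a power of $2$, let $U$ be the symmetric orthogonal Walsh matrix, whose entries are $\pm n^{-1/2}$. Fix $p,q\in(1,\infty)$ and $s>\max(p,p')$. Thus $s>2$ and $s'<p$.

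For $0<\delta\le1$, let $\xi_1,\dots,\xi_n$ be independent with density $\delta t^{\delta-1}$ on $(0,1)$. Their mean and variance are
$$\mu=\frac\delta{1+\delta}\le\delta,\qquad\sigma^2=\frac\delta{(1+\delta)^2(2+\delta)}\ge\frac\delta{12}.$$
For any $\xi\in[0,1]^n$ write $\eta=(\xi-\mu)/\sigma$, so that $|\eta_i|\le1/\sigma$. We always assume $n\sigma^2\ge16$.

Rosenthal's moment inequality gives
$$\mathbb E|(U\eta)_j|^s\le c_s\big(1+(n\sigma^2)^{1-s/2}\big)\le2c_s.$$
So $\mathbb E\|U\eta\|_s\le C_0$, where $C_0$ depends only on $s$. Put
$$\Xi=\{\xi\in[0,1]^n:\|U\eta\|_s\le4C_0\}.$$
The variable $\|\eta\|_2^2$ has mean $1$ and variance at most $1/(n\sigma^2)$. By the inequalities of Markov and Chebyshev,
$$\mathbb P\big(\xi\in\Xi,\ \tfrac12\le\|\eta\|_2^2\le\tfrac32\big)\ge\tfrac12.\tag{3}$$

Given $0<\varepsilon\le1$, choose $R\ge1$ with $4C_0R^{1-p/s'}\le\varepsilon$, and set
$$\tau=12R^2/\varepsilon,\qquad\bar q=\max(q,2),\qquad\delta=(\varepsilon/\tau)^{\bar q}.$$
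None of these depends on $n$, and $\tau$ does not depend on $q$. Define $\Psi:L_p^n\rightrightarrows L_q^n\oplus_q\mathbb R$ by
$$\Psi(x)=\Big\{(y,t): y\ge0,\ t\ge0,\ |\langle x,U\eta\rangle|\le\varepsilon\big(\delta^{-1}\langle y,\xi\rangle+t\big)\text{ for all }\xi\in\Xi\Big\}.$$
Its graph is a closed cone, $\Psi(-x)=\Psi(x)$, and $\Psi(0)$ is the positive cone.

**Lemma 5.** $\Psi$ is a process with $\|\Psi\|\le4$.

*Proof.* Let $\|x\|_p\le1$ and $h=x1_{\{|x|\le R\}}$. Then $\|x-h\|_{s'}\le R^{1-p/s'}$, so $|\langle x-h,U\eta\rangle|\le\varepsilon$ for $\xi\in\Xi$.

Put $g=\delta|Uh|/\sigma$ and $y=\varepsilon^{-1}g1_{\{g\le\tau\}}$. We have
$$\|g\|_2^2\le12\delta R^2=\delta\varepsilon\tau\le\varepsilon^2.$$
Therefore
$$|\langle h,U\eta\rangle|\le\frac{\langle g,\xi+\mu\rangle}\delta\le\frac{\varepsilon\langle y,\xi\rangle}\delta+\frac{\|g\|_2^2}{\delta\tau}+\|g\|_2\le\frac{\varepsilon\langle y,\xi\rangle}\delta+2\varepsilon.$$
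So $(y,3)\in\Psi(x)$. Finally,
$$\|y\|_q^{\bar q}\le\|y\|_{\bar q}^{\bar q}\le\varepsilon^{-\bar q}\tau^{\bar q-2}\|g\|_2^2\le\varepsilon/\tau\le1.\qquad∎$$

**Lemma 6.** Let $(u,t):L_p^n\to L_q^n\oplus\mathbb R$ be continuous and nonnegative, and suppose it is a selection of $\Psi$ on $\{\|x\|_2\le2\}$. Put $\Gamma=\delta^{-1}\mathbb E\langle u(U\eta),\xi-\mu\rangle$. Then
$$\frac1{4\varepsilon}\le\mathbb E\big(\|u(U\eta)\|_1+t(U\eta)\big)+\Gamma.\tag{4}$$
If $u$ has a nondecreasing modulus of continuity $\omega$, then
$$\Gamma\le2n^{1/q}\,\omega\big(1/(\sigma\sqrt n)\big).\tag{5}$$
If $u$ is $L$-Lipschitz, then also
$$\Gamma\le(\delta\sigma)^{-1}L\,n^{1/2-1/p}.\tag{6}$$

*Proof.* On the event in (3), the definition of $\Psi$ at $x=U\eta$ gives
$$\tfrac12\le\varepsilon\big(\delta^{-1}\langle u(U\eta),\xi\rangle+t(U\eta)\big).$$
The right side is always nonnegative. Taking expectations and using $\mu\le\delta$ gives (4).

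Replacing $\xi_i$ by $0$ moves $U\eta$ by at most $1/(\sigma\sqrt n)$ in $L_p^n$. It therefore changes $u_i(U\eta)$ by at most $n^{1/q}\omega(1/(\sigma\sqrt n))$. The new value is independent of $\xi_i$, and $\mathbb E|\xi_i-\mu|\le2\delta$. This gives (5).

For a Lipschitz function $\phi$, integration by parts gives
$$\mathbb E(\xi_i-\mu)\phi(\xi)=(1+\delta)^{-1}\mathbb E\,\xi_i(1-\xi_i)\,\partial_i\phi(\xi).$$
Apply this to $\phi(\xi)=u_i(U\eta)$. With $J$ the Jacobian matrix of $u$ at $U\eta$, which exists almost surely, we get
$$\delta\Gamma\le\sigma^{-1}n^{-3/2}\,\mathbb E\sum_{i,j}|J_{ij}|.$$
For each $j$ we have $\sum_i|J_{ij}|\le n\|Je_j\|_q\le Ln^{1-1/p}$. This gives (6). ∎

**Proof of Theorems A(3) and B(2).** Suppose $q>2$ or $p<2$. Given $\varepsilon$, use (5) or (6), respectively, to choose $n$ so large that $\Gamma\le\operatorname{Lip}(u)$ for all Lipschitz $u$.

Let $f$ be an $L$-Lipschitz selection of $\Psi$. Apply (4) to $f(\lambda\,\cdot)/\lambda$ and let $\lambda\to\infty$. Since $\mathbb E\|U\eta\|_p\le C_0$, we obtain
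$$\frac1{4\varepsilon}\le(2C_0+1)L.\tag{7}$$

Let $\Psi_k$ be this process for $\varepsilon=4^{-k}$, $k\ge1$. Let $E\cong\ell_p$ be the $\ell_p$-sum of the domains, and let $F\cong\ell_q$ be the $\ell_q$-sum of the targets. By Lemma 5,
$$\Phi(x)=\{z\in F: 2^kz_k\in\Psi_k(x_k)\text{ for all }k\}$$
is a process. An $L$-Lipschitz selection of $\Phi$ would give a $2^kL$-Lipschitz selection of each $\Psi_k$. This contradicts (7) for large $k$ and proves A(3).

When $p=q\ne2$, Lemma 4 gives the required cone in $E\oplus_pF\oplus_p\mathbb R\cong\ell_p$. ∎

**Proof of Theorem B(3).** Fix $p=2$ and $s=3$. Take one block $\Psi$ for each $\varepsilon\in\{1,\frac12,\frac13,\dots\}$ and each integer $q\ge3$, with $n$ the power of $2$ in $[\delta^{-2},2\delta^{-2})$. Then
$$n\sigma^2\ge1/(12\delta)\ge16,\qquad n^{1/q}\le2(\tau/\varepsilon)^2.$$
Let $E$ and $F$ be the $\ell_2$-sums of the domains and of the targets. They are separable and reflexive, and the product $\Phi$ of the blocks is a process by Lemma 5.

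Suppose the cone of Lemma 4 has a decomposition that is uniformly continuous on the unit ball. After a dilation, $\Phi$ has a uniformly continuous selection on $2B_E$. Let $\omega$ be its modulus of continuity and $b$ a bound for its norm. Extend it to $E$ by composing with the radial retraction onto $2B_E$, which is $1$-Lipschitz. On each block, (4) and (5) give
$$\frac1{4\varepsilon}\le2b+4(\tau/\varepsilon)^2\,\omega\big(\sqrt{12\delta}\big).$$
For fixed $\varepsilon$, we have $\delta\to0$ as $q\to\infty$. Hence $1/(4\varepsilon)\le2b$ for every $\varepsilon$, which is impossible. ∎

## 4. The trace class

The argument adapts the proof that operator Lipschitz functions are differentiable [9], using the iterated limit test for Schur multipliers [3]. We need Grothendieck's characterization [17, Chapter 5]: if the finite sections of a matrix $(T_{jk})$ are uniformly bounded Schur multipliers for the trace norm, then $T_{jk}=\langle a_j,b_k\rangle$ for bounded sequences in a Hilbert space.

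**Proof of Theorem B(4).** Suppose $x\mapsto x^+$ is $L$-Lipschitz. Restrict and compress it to the Hermitian $3m\times3m$ matrices. Pass to a limit of dilations, by the Arzelà–Ascoli theorem, so that it vanishes at $0$. Then average over unitary conjugations. We obtain a map $u$, $L$-Lipschitz for the trace norm $\|\cdot\|_1$, with
$$u(0)=0,\qquad u(x)\ge0,\qquad u(x)\ge x,\qquad u(vxv^*)=vu(x)v^*\quad(v\text{ unitary}).$$

Let $x$ be diagonal, with simple eigenvalues $\pm2^{-j}$ for $1\le j\le m$ and a kernel of dimension $m$. The matrix $u(x)$ commutes with every unitary that commutes with $x$. So $u(x)=\varphi_m(x)$ for a function $\varphi_m(t)\ge\max(t,0)$ on the spectrum. Since $\|u(x)\|_1\le2L$, we have $\varphi_m(0)\le2L/m$.

Differentiating along $e^{ta}xe^{-ta}$, for skew-adjoint $a$, gives
$$\|[a,\varphi_m(x)]\|_1\le L\|[a,x]\|_1.$$
Taking $a$ supported on two coordinates shows that $\varphi_m$ is $L$-Lipschitz. Next take $a=b-b^*$, where $b$ maps the negative spectral subspace to the positive one. This shows that
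$$\left(\frac{\varphi_m(2^{-j})-\varphi_m(-2^{-k})}{2^{-j}+2^{-k}}\right)_{j,k\le m}$$
is a Schur multiplier of norm at most $L$.

A subsequence of $(\varphi_m)$ converges pointwise on $\{0\}\cup\{\pm2^{-j}:j\ge1\}$. The limit $\varphi$ is Lipschitz, with $\varphi(0)=0$ and $\varphi(t)\ge\max(t,0)$. The corresponding infinite matrix has the form $T_{jk}=\langle a_j,b_k\rangle$. Along weakly convergent subsequences of $(a_j)$ and $(b_k)$, its two iterated limits agree. But
$$\lim_kT_{jk}=2^j\varphi(2^{-j})\ge1,\qquad\lim_jT_{jk}=-2^k\varphi(-2^{-k})\le0.$$
This is a contradiction. ∎

## 5. The Hölder selection theorem

We show that the error of an approximate selection can be halved at an additive cost in the square of its Lipschitz constant.

**Lemma 7.** Let $M$ be finite and satisfy (2). Let $\Phi$ have nonempty closed convex values in $H$, with
$$d_H(\Phi(x),\Phi(y))^2\le a^2d(x,y)^2+\varepsilon^2/9.$$
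Let $f:M\to H$ be $L$-Lipschitz, with $f(x_0)\in\Phi(x_0)$ and $\operatorname{dist}(f(x),\Phi(x))\le\varepsilon$ for all $x$. Then there is $f':M\to H$ with $f'(x_0)=f(x_0)$ and
$$\operatorname{Lip}(f')^2\le L^2+14K^2a^2,\qquad\operatorname{dist}(f'(x),\Phi(x))\le\varepsilon/2,\qquad\|f'(x)-f(x)\|\le2\varepsilon.$$

*Proof.* For $z\in H^M$, let $\bar z_x$ be the point of $\Phi(x)$ nearest to $z_x$. Fix positive weights $c_{xy}$ on unordered pairs and positive weights $\mu_x,m_x$ on points. Put
$$\mathcal E=\sum_{\{x,y\}}c_{xy}d(x,y)^2,\qquad W(z)=\sum_xm_x\operatorname{dist}(z_x,\Phi(x))^2.$$
Let $z$ minimize the coercive convex function
$$G(z)=\sum_{\{x,y\}}c_{xy}\|z_x-z_y\|^2+\sum_x\mu_x\|z_x-\bar f_x\|^2+\tfrac18W(z).$$

Write $(\mathcal Lz)_x=\sum_yc_{xy}(z_x-z_y)$ and $\nu=\mu+m/8$. The Euler equation is $(\mathcal L+\nu)z=\nu w$, where
$$w_x=\nu_x^{-1}\big(\mu_x\bar f_x+\tfrac18m_x\bar z_x\big)\in\Phi(x).$$
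For large $N$, the matrix $Q=I-N^{-1}\nu^{-1}\mathcal L$ is stochastic and $\nu$-reversible. Thus $z=Pw$, where
$$P=(I+\nu^{-1}\mathcal L)^{-1}=\frac1{N+1}\sum_{t\ge0}\Big(\frac N{N+1}\Big)^tQ^t$$
is stochastic. This geometric distribution has mean $N$, and $\nu_xQ_{xy}=c_{xy}/N$ for $x\ne y$. So (2) gives
$$\sum_{x,y}\nu_xP_{xy}d(x,y)^2\le2K^2\mathcal E.$$

By convexity,
$$\operatorname{dist}(z_x,\Phi(x))^2\le\sum_yP_{xy}\operatorname{dist}(w_y,\Phi(x))^2\le a^2\sum_yP_{xy}d(x,y)^2+\varepsilon^2/9.$$
Multiplying by $m_x/8\le\nu_x$ and summing, we get
$$\tfrac18W(z)\le2K^2a^2\mathcal E+\tfrac{\varepsilon^2}{72}\sum_xm_x.$$
Also,
$$G(z)\le G(f)\le L^2\mathcal E+\varepsilon^2\sum_{x\ne x_0}\mu_x+\tfrac{\varepsilon^2}8\sum_xm_x.$$
Since $\frac18+\frac7{72}<\frac14$, it follows that
$$G(z)+\tfrac78W(z)\le(L^2+14K^2a^2)\mathcal E+\varepsilon^2\sum_{x\ne x_0}\mu_x+\tfrac{\varepsilon^2}4\sum_xm_x.$$

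The weights were arbitrary. Lemma 1 therefore gives $f'$ with the stated Lipschitz and distance bounds, with $\|f'_x-\bar f_x\|\le\varepsilon$ for all $x$, and with $f'_{x_0}=\bar f_{x_0}=f_{x_0}$. ∎

**Proof of Theorem C.** The required inequalities and the condition $f(x_0)=y_0$ confine each $f(x)$ to a weakly compact set. As in Section 2, we may therefore assume that $M$ is finite, with diameter at most $D$. Put
$$r_k=2^{-k/\alpha}D,\qquad\varepsilon_k=3r_k^\alpha,\qquad a_k=r_k^{\alpha-1}.$$
Then $\varepsilon_{k+1}=\varepsilon_k/2$, and $t^{2\alpha}\le a_k^2t^2+\varepsilon_k^2/9$ for all $t\ge0$.

Start with $f_0\equiv y_0$ and apply Lemma 7 repeatedly. The resulting maps $f_k$ converge to a selection $f$ with $f(x_0)=y_0$, and
$$\|f-f_k\|_\infty\le4\varepsilon_k,\qquad\operatorname{Lip}(f_k)^2\le14K^2\sum_{j<k}a_j^2.$$
If $t=d(x,y)\in(r_k,r_{k-1}]$, then
$$\|f(x)-f(y)\|\le\operatorname{Lip}(f_k)\,t+24t^\alpha.$$

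For $\alpha=1$, we have $\sum_{j<k}a_j^2=k\le\log_2(2D/t)$. For $\alpha<1$, we have
$$a_j^2/a_{j+1}^2=4^{1-1/\alpha}\le4^{\alpha-1}\le1-\tfrac34(1-\alpha),$$
so $\sum_{j<k}a_j^2\le\frac4{3(1-\alpha)}t^{2\alpha-2}$. Both estimates follow. ∎

## 6. A planar map with no Lipschitz selection

We define a rule that follows any path in the plane at bounded speed, and we let $\Phi(x)$ be the convex hull of its possible positions above $x$. The rule uses the fact that a rectifiable path is nearly straight at most scales, as in Jones's theorem [10]. At each scale it oscillates almost perpendicularly to the path, which costs little speed. A single function on the plane cannot do this for all directions at once.

**Proof of Theorem D.** Fix $N\ge16$, and let $\theta_l=(\cos\frac{\pi l}N,\sin\frac{\pi l}N)$ for $1\le l\le N$. The strips $\{v:|\theta_l\cdot v|<2/N\}$ cover the closed unit disc. Let $\rho=(\rho_l)$ be a smooth partition of unity on the disc subordinate to these strips, and let $A$ be its Lipschitz constant into Euclidean $\mathbb R^N$. Put $B=3N(2A+1)$, choose a positive integer $m\ge A^2BN^2$, and let $r_k=2^k$ for $1\le k\le m$. We regard $(\mathbb C^N)^m$ as a real Hilbert space.

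*Step 1: averaged velocities.* Let $x(t)$ be a polygonal path of unit speed starting at $0$. Put $v_0=\dot x$, and for $1\le k\le m$ define
$$r_k\dot v_k=v_{k-1}-v_k,\qquad v_k(0)=0,\qquad y_k(t)=\int_0^tv_k.$$
Then $|v_k|\le1$ and $x-y_k=\sum_{j=1}^kr_jv_j$. In particular, $|x-y_k|\le2r_k$.

Let $S_k=\sum_{j=1}^k|v_j-v_{j-1}|^2$ and $P_k=\sum_{j=1}^kr_j|v_j|^2$. We have
$$\dot P_k=|v_0|^2-|v_k|^2-S_k,\qquad0\le P_k\le2r_k,\qquad P_k(0)=0.$$
So $S_k\le1-\dot P_k$, and integration by parts gives
$$\int_0^te^{-(t-s)/r_k}S_k(s)\,ds\le3r_k.\tag{8}$$

*Step 2: the rule.* Define
$$\zeta_k=r_k\Big(\rho_l(v_k)\,e^{i\theta_l\cdot y_k/(2r_k)}\Big)_{l\le N}\in\mathbb C^N.$$
The support condition on $\rho_l$ gives
$$|\dot\zeta_k|\le A|v_k-v_{k-1}|+1/N\le2A+1.$$
We delay this motion at the times when $S_k$ is large. Set
$$h_k(t)=\int_0^te^{-(t-s)/r_k}\,\dot\zeta_k(s)\,1_{\{S_k(s)>B\}}\,ds,\qquad z_k=\zeta_k-h_k.$$
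By (8), $|h_k|\le3(2A+1)r_k/B=r_k/N$. Also
$$\dot z_k=\dot\zeta_k1_{\{S_k\le B\}}+h_k/r_k.$$
Since $\sum_{k:S_k\le B}|v_k-v_{k-1}|^2\le B$, the vector $z=(z_k)_{k\le m}$ satisfies
$$|\dot z|\le A\sqrt B+2\sqrt m/N\le\Lambda:=3\sqrt m/N.\tag{9}$$

Define a test field $w=(w_k)_{k\le m}$ on the plane by
$$w_k(x)=r_k^{-1}\big(e^{i\theta_l\cdot x/(2r_k)}\big)_{l\le N}.$$
Because $|x-y_k|\le2r_k$, we have $\langle\zeta_k,w_k(x)\rangle\ge\cos1>\frac12$. Also $|\langle h_k,w_k(x)\rangle|\le N^{-1/2}\le\frac14$. Hence
$$\langle z(t),w(x(t))\rangle\ge m/4.\tag{10}$$

*Step 3: the set-valued map.* Let $\Phi_N(x)$ be the closed convex hull of the final values of $z$, over all polygonal paths from $0$ to $x$. These sets are nonempty, and they are uniformly bounded because $|z_k|\le2r_k$. The value $z(t)$ depends only on the path up to time $t$. Appending a segment to a path and using (9) therefore shows that $\Phi_N$ is $\Lambda$-Lipschitz.

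We have $w=\partial_1V^1+\partial_2V^2$, where
$$V^a_{k,l}(x)=-2i(\theta_l)_a\,e^{i\theta_l\cdot x/(2r_k)},\qquad|V^a|\le2\sqrt{mN}.$$
Let $f$ be an $L$-Lipschitz selection of $\Phi_N$ on a square of side $\ell$. By (10), $\langle f,w\rangle\ge m/4$ there. Averaging over the square and integrating by parts gives
$$m/4\le4L\sqrt{mN}+c_N/\ell.$$
The constant $c_N$ is independent of $f$ and of the square, because $\Phi_N$ is uniformly bounded. For $\ell\ge8c_N/m$ we conclude that $L\ge\Lambda\sqrt N/96$.

*Step 4: assembling the blocks.* Put $\widetilde\Phi_N(x)=\kappa\Lambda^{-1}\Phi_N(x/\kappa)$, with $\kappa=\kappa(N)>0$ small enough. Then $\widetilde\Phi_N$ is $1$-Lipschitz and takes values in the unit ball. Each of its selections on a square of side at least $1/N$ has Lipschitz constant at least $\sqrt N/96$.

In the Hilbert sum of the target spaces, which is isometric to $\ell_2$, define
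$$\Phi(x)=\prod_{j\ge1}2^{-j}\,\widetilde\Phi_{16^j}(x).$$
This map is $1$-Lipschitz and has compact convex values. An $L$-Lipschitz selection on a square would force $2^jL\ge4^j/96$ for all large $j$, which is impossible. ∎

## 7. Pointwise Lipschitz selections

A map $f$ is *pointwise Lipschitz at $x$* if $\limsup_{y\to x}\|f(y)-f(x)\|/\|y-x\|<\infty$.

**Corollary 8.** In Theorems A(3), B(2)–(4) and D, every selection or decomposition is pointwise Lipschitz only on a meager set.

*Proof.* The set in question is the union of the sets
$$E_n=\{x:\|f(y)-f(x)\|\le n\|y-x\|\text{ whenever }\|y-x\|<1/n\}.$$
Suppose it is not meager. Then some $E_n$ is dense in an open ball of diameter less than $1/n$. For $y,y'$ in that ball and $x\in E_n$ in the ball,
$$\|f(y)-f(y')\|\le n\|y-x\|+n\|y'-x\|.$$
Letting $x\to y$ shows that $f$ is Lipschitz on the ball. In the planar example this contradicts Theorem D.

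For a process $\Phi$, including (1), let $x_0$ be the centre of the ball and choose $y_0\in\Phi(-x_0)$. Then $x\mapsto f(x_0+x)+y_0$ is a Lipschitz selection on a small sphere about $0$. Its positively homogeneous extension is a Lipschitz selection on the whole space, again a contradiction. ∎

We do not know whether $\ell_1$ and $\ell_2$ are, up to isomorphism, the only separable infinite-dimensional spaces $X$ for which every process $X\rightrightarrows X$ has a Lipschitz selection. Nor do we know whether the power of the logarithm in Theorem C is optimal.
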